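\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that the inhomogeneous Boltzmann equation with cut-off hard potentials, hard spheres included, is locally well-posed on the torus for large data of finite total energy. The data need only lie below an integrable function of the velocity and stay away from vacuum; no velocity moment of positive order has to be bounded in space. The solution conserves energy, instantly acquires moments of all orders, and is unique in a class containing the DiPerna--Lions solutions. Conversely, data of infinite energy have no strong solution on any time interval and, under a uniformity condition on their tail, no weak one either. This gives a local-in-time inhomogeneous counterpart of the theorem of Mischler and Wennberg. The main tool is a scale-invariant estimate obtained by angular averaging over four consecutive collisions.
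\end{abstract}

\title[The Boltzmann equation in the energy space]{Sharp local well-posedness in the energy space for the hard potential Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem setup and goal of this paper}

The Boltzmann equation governs the density $f(t,x,v)\geq0$ of a rarefied gas whose particles move freely between binary collisions. On the torus $\T^3=\R^3/\mathbb Z^3$, the Cauchy problem is
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=Q^+(f,f)-f\,\nu[f],\qquad f|_{t=0}=f_0 .
\end{equation}
Writing $u=v-v_1$, the gain operator and the collision frequency are
\[
Q^+(f,f)=\int_{\R^3\times\Sp^2}|u|^\gamma b(\widehat u\cdot\sigma)f(v^*)f(v_1^*)\,d\sigma\,dv_1,\qquad
\nu[f]=\int_{\R^3}|u|^\gamma f(v_1)\,dv_1,
\]
where
\[
v^*=\frac{v+v_1}2-\frac{|u|}2\sigma,\qquad v_1^*=\frac{v+v_1}2+\frac{|u|}2\sigma .
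\]
We work throughout with hard potentials and Grad's cut-off:
\begin{gather}
0<\gamma\leq1,\tag{H.1}\label{H1}\\
b\geq0,\qquad b(-z)=b(z),\qquad\int_{\Sp^2}b(\widehat u\cdot\sigma)\,d\sigma=1.\tag{H.2}\label{H2}
\end{gather}
Any nonzero integrable $b\geq0$ reduces to \eqref{H2} after symmetrizing $b$ and multiplying $f$ by a constant. Hard spheres correspond to $\gamma=1$ and $b$ constant.

For data independent of $x$, the decay in $v$ needed to solve \eqref{BE} is known. Mischler and Wennberg \cite{MW} proved that finite mass and energy give a unique conservative solution. They also proved that solutions with suitable bounds on moments of order below two must have finite energy. For large data depending on $x$, the local theories we know of ask for much more, namely Gaussian or high polynomial weights, uniformly in $x$. Our goal is to close this gap. We show that, away from vacuum, finiteness of the \emph{total} energy is the exact condition.

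\subsubsection*{Norms and solutions}
For $g=g(x,v)$ and $k\geq0$, put $g^\infty(v)=\esssup_x|g(x,v)|$ and
\[
\|g\|_k=\int_{\R^3}\la v\ra^kg^\infty\,dv,\qquad M_k[g]=\int_{\T^3\times\R^3}\la v\ra^k|g|\,dx\,dv .
\]
Thus $\|\cdot\|_k$ is a weighted $L^1_vL^\infty_x$ norm, and $M_k[g]\leq\|g\|_k$.

Transport equations are understood along characteristics. This means that, for a.e. $(x,v)$, each collision term is integrable along $t\mapsto(t,x+tv,v)$ and the equation holds there in integrated form for every $t$. A \emph{mild solution} on $[0,T]$ is a function $f\geq0$ with $\int_0^TM_\gamma[f]\,dt<\infty$ which solves \eqref{BE} in this sense. We call it
\begin{itemize}
\item \emph{admissible} if $M_j[f(t)]\leq M_j[f_0]<\infty$ for $j=0,2$ and all $t$;
\item \emph{strong} if $\int_{\R^3}\esssup_{t,x}f\,dv+\int_0^T\|f(t)\|_\gamma\,dt<\infty$.
\end{itemize}
The renormalized solutions of DiPerna and Lions are admissible mild solutions, see \cite{DL} and \cite[Section 5.3]{CIP}.

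\subsubsection*{The ordered gain operator}
It is useful to single out the faster of the two colliding particles. We define
\begin{equation}\label{K}
K(g,h)=2\int_{\R^3\times\Sp^2}|u|^\gamma b(\widehat u\cdot\sigma)\,g(v^*)h(v_1^*)\one_{|v_1^*|\leq|v^*|}\,d\sigma\,dv_1 .
\end{equation}
Since $b$ is even, $Q^+(f,f)=K(f,f)$. We think of $g$ as a population of projectiles and of $h$ as the background they hit.

\subsubsection*{Related literature}
Local well-posedness for large data below a Gaussian is classical \cite{Lan,KS}. Qi \cite{Qi} recently extended it to singular data in Gaussian-weighted spaces of $L^1_vL^\infty_x$ type. With polynomial decay, local existence is available in $\la v\ra^{-k}L^\infty_{x,v}$ for large $k$, see Cao \cite{Cao}; Zhu \cite{Zhu} makes such solutions global for hard spheres in one space dimension. He, Jiang, Kim, Lee and Park \cite{HJKLP} prove uniqueness and relaxation for solutions assumed bounded in $\|\cdot\|_k$, with $k\geq2+\gamma$ large enough, when the data have a high pointwise weight and a lower profile. For large data without cut-off we refer to \cite{LLX}.

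Low weights have been reached in perturbative regimes. Following Arkeryd, Esposito and Pulvirenti \cite{AEP}, Gualdani, Mischler and Mouhot \cite{GMM} solved the hard-sphere equation globally for data close to a homogeneous profile in $\|\cdot\|_k$, for any $k>2$. Their result does not include $k=2$. To our knowledge, no well-posedness theorem at the level of the energy was available for large inhomogeneous data.

In the opposite direction, solutions of infinite energy exist for homogeneous Maxwell molecules \cite{CK}, and for suitable data in the whole space \cite{MP}. We show that hard potentials on the torus behave differently.

\subsection{Heuristics}
A particle of speed $U\gg1$ hits the slow background at a rate of order $U^\gamma$, and its energy is then shared between two fast particles. The times $U^{-\gamma}$ are summable over dyadic speeds. Hence infinitely many generations of this cascade fit in any time interval.

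For the weight $|v|^2$, gain and loss balance in each generation. Taking a supremum in $x$ destroys the balance, because the gain then sees the largest density of the background and the loss sees the smallest. A fixed factor is lost in every generation, and a direct estimate closes only for a large weight. To avoid this, we follow a projectile through four collisions, with velocities $w_0\to w_1\to\dots\to w_4$, and separate two kinds of chains.

\subsubsection*{Spreading chains}
Suppose that $w_1,\dots,w_4$ all have size about $|w_0|$ and span a tetrahedron of volume about $|w_0|^3$. As the three intermediate collision times vary, the displacement of the projectile sweeps out a three-dimensional region. For $\gamma\leq1$ this region does not shrink as $|w_0|\to\infty$. The supremum in $x$ is then bounded by an integral in $x$, where conservation of energy applies.

\subsubsection*{Degenerate chains}
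In the remaining chains, either one collision leaves the projectile almost without energy, or the four velocities are almost coplanar. These chains give no smoothing. However, they occupy a small set of scattering angles, uniformly in the speed, so their contribution can be absorbed.

Iterating Duhamel's formula to gain integrability in $x$ goes back to Vidav \cite{Vid}, and is central in \cite{Guo,GMM,DHWY}; see also \cite{Qi}. What we need here is an estimate that is uniform as $U\to\infty$, a limit in which the background looks like a Dirac mass. This is Proposition \ref{prop:avg}.

\subsection{Main results}
We consider data for which there are $F\in L^1(\R^3)$, $\rho_*>0$ and $t_*\in(0,\infty]$ such that
\begin{gather}
0\leq f_0(x,v)\leq F(v),\tag{D.1}\label{D1}\\
\int_{\R^3}f_0(x-tv,v)\,dv\geq\rho_*\quad\text{for a.e. }(t,x)\in(0,t_*)\times\T^3.\tag{D.2}\label{D2}
\end{gather}
Condition \eqref{D2} says that free streaming does not create vacuum at once. It holds with $t_*=\infty$ if $f_0$ lies above a nonzero, nonnegative function of $v$. By dominated convergence, it also holds if $f_0$ satisfies \eqref{D1}, is continuous in $x$, and has positive density.

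\begin{theorem}\label{thm:wp}
Assume \eqref{H1}--\eqref{H2}. Let $f_0$ satisfy \eqref{D1}--\eqref{D2} and $M_2[f_0]\leq E<\infty$. There is $T>0$, depending only on $\gamma,b,F,\rho_*,t_*,E$, and a strong solution $f$ on $[0,T]$ with the following properties.
\begin{enumerate}
\item[(i)] $f$ is continuous in time for the norm $M_2$, and conserves total mass, momentum and energy.
\item[(ii)] For every $k\geq0$ there is $C_k$, depending on $k$ and the same quantities as $T$, such that
\[
\sup_{0<t\leq T}t^{k/\gamma}\|f(t)\|_k+\int_0^Tt^{k/\gamma}\|f(t)\|_{k+\gamma}\,dt\leq C_k .
\]
\item[(iii)] Let $f^n$ be admissible mild solutions on $[0,T']$, $T'\leq T$, with $M_2[f^n(0)-f_0]\to0$. Then $\sup_{t\leq T'}M_2[f^n(t)-f(t)]\to0$. In particular, $f$ is the only admissible mild solution with datum $f_0$.
\item[(iv)] If $\tilde f_0$ satisfies the hypotheses with the same $F,\rho_*,t_*,E$, its solution obeys
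\[
\sup_{t\leq T}\|f-\tilde f\|_0\lesssim\|f_0-\tilde f_0\|_0+\sup_{t\leq T}M_2[f-\tilde f].
\]
\item[(v)] Let $T^*$ be the supremum of the times $S<t_*$ such that $f$ extends to a strong conservative solution on $[0,S]$. Uniqueness among admissible mild solutions holds up to $T^*$. If $T^*<t_*$, then $\int_0^{T^*}\|f(t)\|_\gamma\,dt=\infty$.
\end{enumerate}
\end{theorem}

Our second result shows that the energy hypothesis cannot be removed. To cover weak solutions, we ask that the tail of $f_0$ not be too concentrated in space:
\begin{equation}\tag{D.3}\label{D3}
F(v)\leq C\int_{\T^3}f_0(x,v)\,dx+F_1(v)\quad\text{for some $C>0$ and $F_1$ with }\|F_1\|_{2-\gamma}<\infty .
\end{equation}

\begin{theorem}\label{thm:nec}
Assume \eqref{H1}--\eqref{H2}. Let $f_0$ satisfy \eqref{D1}--\eqref{D2}, and let $f$ be a mild solution on $[0,T]$ for some $T>0$. Suppose that either
\begin{enumerate}
\item[(a)] $f$ is strong, or
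\item[(b)] \eqref{D3} holds, $M_0[f(t)]\leq M_0[f_0]$ for all $t$, and $\sup_tM_\gamma[f(t)]<\infty$.
\end{enumerate}
Then $M_2[f_0]<\infty$.
\end{theorem}

Thus data satisfying \eqref{D1}--\eqref{D2} have a local strong solution if and only if their energy is finite. Since moments are created instantly, we can also bring the global theorem of \cite{GMM} down to the energy space.

\begin{corollary}\label{cor}
Consider hard spheres. Let $\mu$ be a Maxwellian, and let $\psi=\psi(v)\geq0$ have the mass, momentum and energy of $\mu$. There is $\varepsilon>0$ with the following property. If $f_0\geq0$ has these same invariants and
\[
\|f_0-\psi\|_0+M_2[f_0-\psi]\leq\varepsilon,
\]
then $T^*=\infty$ and $\|f(t)-\mu\|_3\to0$ exponentially fast.
\end{corollary}

\begin{remark}
Let $f_0=\mu+\varepsilon\zeta(x)\la v\ra^{-q}$, with $\varepsilon>0$, $q>3+\gamma$, and $\zeta\geq0$ smooth and nonzero. This datum is smooth and bounded, has finite mass and entropy, and satisfies \eqref{D1}--\eqref{D3}. The problem is well-posed for $q>5$. For $q\leq5$ it has no solution as in (a) or (b) on any time interval, however small $\varepsilon$ is. For hard spheres, \eqref{D3} is automatic as soon as $\|F\|_1<\infty$.
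\end{remark}

\begin{remark}
Theorem \ref{thm:wp} allows infinite entropy and unbounded energy density. Admissibility is needed in (iii) already for homogeneous data \cite{LW}. Some hypothesis beyond finite mass, energy and entropy is needed as well, according to the non-uniqueness result of \cite{OAI}.
\end{remark}

\begin{remark}
We do not treat data with vacuum, which the local theories with stronger weights allow. Also, $T$ depends on the profile $F$ and not only on its integral.
\end{remark}

\subsection*{Organization of the paper}
\begin{itemize}
\item[--] Section \ref{sec:tools} contains the estimates on $K$ and the angular averaging lemma for collision chains.
\item[--] Section \ref{sec:linear} studies projectiles moving through a given background. Both theorems rest on this linear problem.
\item[--] Section \ref{sec:wp} proves Theorem \ref{thm:wp} and Corollary \ref{cor}.
\item[--] Section \ref{sec:nec} proves Theorem \ref{thm:nec}.
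\end{itemize}

\subsection*{Notation}
\begin{itemize}
\item We set $\la v\ra=(1+|v|^2)^{1/2}$, $\widehat v=v/|v|$, and $\chi_t(v)=\min\{1,t\la v\ra^\gamma\}$.
\item The free evolution of the datum is $\phi(t,x,v)=f_0(x-tv,v)$.
\item The constants in $\lesssim$ depend on $\gamma$, $b$ and the parameters fixed in each statement. They never depend on the length of the time interval.
\end{itemize}

\section{Technical toolbox}\label{sec:tools}

This section concerns the collision terms alone. We first record some weighted estimates, then prove that degenerate chains are rare, and finally bound the collision frequency from below.

\subsection{Weighted estimates}
The pre-post collisional change of variables gives, for nonnegative $g,h,\varphi$,
\begin{equation}\label{weak}
\int_{\R^3}K(g,h)\varphi\,dv=2\int_{|v_1|\leq|v|}\int_{\Sp^2}|u|^\gamma b(\widehat u\cdot\sigma)\,g(v)h(v_1)\varphi(v^*)\,d\sigma\,dv_1\,dv .
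\end{equation}
Since $b$ is even, $2\varphi(v^*)$ may be replaced by $\varphi(v^*)+\varphi(v_1^*)$. On the domain of integration,
\begin{equation}\label{order}
|u|^\gamma\leq2\la v\ra^\gamma,\qquad|v^*|\leq\sqrt2\,|v| .
\end{equation}

\begin{lemma}
Let $g,h\geq0$ be functions of $(x,v)$, let $k\geq0$, and put $c_k=2^{2+k/2}$. Then
\begin{align}
\|K(g,h)\|_k&\leq c_k\|g\|_{k+\gamma}\|h\|_0,\label{K1}\\
M_k[K(g,h)]&\leq c_k\min\big\{M_{k+\gamma}[g]\,\|h\|_0,\ \|g\|_{k+\gamma}M_0[h]\big\},\label{K2}\\
\nu[h]&\leq\la v\ra^\gamma\|h\|_0+\|h\|_\gamma,\label{nu1}\\
M_k[g\,\nu[h]]&\leq\|g\|_{k+\gamma}M_0[h]+\|g\|_kM_\gamma[h].\label{nu2}
\end{align}
If $M_{2+\gamma}[g]$ and $\|h\|_\gamma$ are finite, then
\begin{equation}\label{cancel}
\big|M_2[K(g,h)]-M_2[g\,\nu[h]]\big|\leq2\|h\|_\gamma M_2[g].
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{weak}, \eqref{order} and the monotonicity of $K$ in each argument. The next two follow from $|u|^\gamma\leq\la v\ra^\gamma+\la v_1\ra^\gamma$. By conservation of energy in a collision, the difference in \eqref{cancel} equals
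\[
\int g(v)h(v_1)|u|^\gamma\Big(\la v_1\ra^2\one_{|v_1|\leq|v|}-\la v\ra^2\one_{|v_1|>|v|}\Big)\,dv_1\,dv\,dx .
\]
In both regions, the factor multiplying $g(v)h(v_1)$ has modulus at most $2\la v\ra^2\la v_1\ra^\gamma$.
\end{proof}

For large weights, angular averaging makes the leading constant small. The next lemma is a version of the inequalities of Povzner and Bobylev \cite{Pov,Bob}.

\begin{lemma}\label{lem:povzner}
For every $\varepsilon>0$ there is $k_0$ such that, for $k\geq k_0$,
\[
\|K(g,h)\|_k\leq\varepsilon\|h\|_0\|g\|_{k+\gamma}+C_{k,\varepsilon}\|h\|_\gamma\|g\|_k .
\]
\end{lemma}

\begin{proof}
We may assume that $g,h\geq0$ do not depend on $x$. From $v^*=v_1+\frac{|u|}2(\widehat u-\sigma)$ we get
\[
\la v^*\ra\leq2\la v_1\ra+\tfrac12|\widehat u-\sigma|\la v\ra .
\]
For a unit vector $e$, let $\beta(k,\delta)=\int_{\Sp^2}b(e\cdot\sigma)(2\delta+\frac12|e-\sigma|)^k\,d\sigma$. By dominated convergence, $4\beta(k,0)<\varepsilon$ for all large $k$. For such $k$, choose $\delta>0$ with $4\beta(k,\delta)\leq\varepsilon$.

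Take $\varphi=\la v\ra^k$ in \eqref{weak}. The region $\la v_1\ra\leq\delta\la v\ra$ contributes at most $\varepsilon\|h\|_0\|g\|_{k+\gamma}$. In the other region we use \eqref{order} and $\la v\ra^\gamma\leq\delta^{-\gamma}\la v_1\ra^\gamma$.
\end{proof}

\subsection{Angular averaging over collision chains}
For $A,R\geq1$ and $\eta>0$, let $\mathcal H(A,R,\eta)$ be the set of functions $H=H(v)\geq0$ with
\[
\int_{\R^3}H\,dv\leq A,\qquad\int_{|v|>R}H\,dv\leq\eta .
\]
Fix such an $H$, and write $\Theta(w,z,\sigma)=\frac{w+z}2-\frac{|w-z|}2\sigma$. We have $\Theta=w-R^+_\sigma(w-z)$, where $R^+_\sigma(y)=\frac12(y+|y|\sigma)$ is the Bobylev variable. The map $R_\sigma^+$ is a diffeomorphism from the complement of a half-line onto a half-space, see \cite[Proposition 2.1]{AL}. Changing variables from $z$ to $\Theta$ for each $\sigma$, we obtain a measurable kernel $\kappa\geq0$ such that
\begin{multline}\label{kappa}
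\int_{\R^3}\kappa(w,v)\varphi(v)\,dv\\
=2\int_{|z|\leq|w|}\int_{\Sp^2}|w-z|^\gamma b(\widehat{w-z}\cdot\sigma)H(z)\,\varphi(\Theta(w,z,\sigma))\,d\sigma\,dz .
\end{multline}
By \eqref{weak}, $K(g,H)(v)=\int\kappa(w,v)g(w)\,dw$. Put $p(w,v)=\la w\ra^{-\gamma}\kappa(w,v)$. Then \eqref{order} gives
\begin{equation}\label{p}
\int_{\R^3}p(w,v)\,dv\leq4A,\qquad p(w,v)=0\quad\text{for }|v|>\sqrt2\,|w| .
\end{equation}

For $\mathbf w=(w_1,\dots,w_4)\in(\R^3)^4$, define
\[
\Delta(\mathbf w)=\min\Big\{|w_1|,\dots,|w_4|,\ |\det(w_1-w_2,\,w_2-w_3,\,w_3-w_4)|^{1/3}\Big\}.
\]
This function is continuous, rotation invariant, and homogeneous of degree one.

\begin{lemma}\label{lem:chains}
Given $A\geq1$ and $\varepsilon>0$, there are $\eta,\delta\in(0,1)$ such that, for all $R\geq1$, $H\in\mathcal H(A,R,\eta)$ and $|w_0|\geq R/\delta$,
\begin{equation}\label{chains}
\int_{\Delta(\mathbf w)<\delta|w_0|}\ \prod_{j=1}^4p(w_{j-1},w_j)\,d\mathbf w\leq\varepsilon .
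\end{equation}
\end{lemma}

\begin{proof}
Let $p'\leq p$ be defined like $p$, with $H$ replaced by $H\one_{|z|\leq R}$ and $b$ by $\min\{b,\Lambda\}$. For every $w$,
\[
\int(p-p')(w,v)\,dv\leq\theta:=4\eta+4A\int_{\Sp^2}(b-\Lambda)_+\,d\sigma .
\]
Replacing the four factors $p$ by $p'$, one at a time, changes the integral in \eqref{chains} by at most $4(4A)^3\theta$. We fix $\Lambda$ and $\eta$ so that this is at most $\varepsilon/2$.

Now insert \eqref{kappa} for each $p'$, and rescale and rotate so that $w_0$ becomes a fixed unit vector $e$. The remaining integral is at most $(4A\Lambda)^4m(\delta)$, where
\[
m(\delta)=\sup_{|z_1|,\dots,|z_4|\leq\delta}\big|\{(\sigma_1,\dots,\sigma_4)\in(\Sp^2)^4:\ \Delta(\mathbf w)<\delta\}\big|,
\]
and $\mathbf w$ is defined by $w_0=e$, $w_j=\Theta(w_{j-1},z_j,\sigma_j)$. It suffices to show that $m(\delta)\to0$ as $\delta\to0$.

Let $\mathbf w^0$ be the chain with the same angles and all $z_j=0$. Since
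\[
|\Theta(w,z,\sigma)-\Theta(w',0,\sigma)|\leq|w-w'|+|z|,
\]
we have $|w_j-w_j^0|\leq4\delta$, and also $|w_j^0|\leq1$. Uniform continuity of $\Delta$ on bounded sets gives
\[
\limsup_{\delta\to0}m(\delta)\leq\big|\{\Delta(\mathbf w^0)=0\}\big|.
\]
If $w_{j-1}^0\neq0$, then as $\sigma_j$ varies, $w_j^0$ is uniformly distributed on the sphere with diameter $[0,w_{j-1}^0]$. Such a sphere meets every plane in a null set. Therefore, for almost all angles, no $w^0_j$ vanishes, $w_2^0\neq w_1^0$, the point $w_3^0$ is off the line through $w_1^0,w_2^0$, and $w_4^0$ is off the plane through $w_1^0,w_2^0,w_3^0$. Hence $\Delta(\mathbf w^0)>0$ almost everywhere.
\end{proof}

\subsection{Lower bound on the collision frequency}

\begin{lemma}\label{lem:lower}
Assume \eqref{D1}--\eqref{D2}. There are $R_0\geq1$ and $a\in(0,1]$, depending only on $\gamma,F,\rho_*$, such that $\phi_0:=\phi\one_{|v|\leq R_0}$ satisfies
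\[
\int_{\R^3}\phi_0\,dv\geq\frac{\rho_*}2,\qquad\nu[\phi_0]\geq2a\la v\ra^\gamma\qquad\text{a.e. for }0<t<t_* .
\]
\end{lemma}

\begin{proof}
Choose $R_0$ with $\int_{|v|>R_0}F\leq\rho_*/2$; this gives the first bound. Then choose $r>0$ so that $F$ has mass at most $\rho_*/4$ in every ball of radius $r$. We get $\nu[\phi_0]\geq\frac{\rho_*}4\max\{r,|v|-R_0\}^\gamma$.
\end{proof}

\section{The linear problem}\label{sec:linear}

Throughout this section $a\in(0,1]$ and $A\geq1$ are fixed. We first prove the averaging estimate, which replaces the supremum in $x$ by an integral with no loss of weight. We then use it to solve the equation for the projectiles.

\subsection{The averaging estimate}
For functions on $[0,T]\times\T^3\times\R^3$, set
\begin{gather*}
N_k(g)=\int_0^T\|g(t)\|_{k+\gamma}\,dt,\\
\mathcal DS(t,x,v)=\int_0^te^{-a\la v\ra^\gamma(t-s)}S(s,x-(t-s)v,v)\,ds .
\end{gather*}
Since $\int_0^T\la v\ra^\gamma e^{-a\la v\ra^\gamma t}\,dt\leq a^{-1}\chi_T(v)$, we have, for any $F_0=F_0(v)$,
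\begin{equation}\label{damp}
N_k\big(e^{-a\la v\ra^\gamma t}F_0+\mathcal DS\big)\leq\frac1a\Big(\|\chi_TF_0\|_k+\int_0^T\|\chi_TS(t)\|_k\,dt\Big).
\end{equation}

\begin{proposition}\label{prop:avg}
There are $\eta\in(0,1)$ and $C$, depending only on $a,A,\gamma,b$, with the following property. Let $R\geq1$, $H\in\mathcal H(A,R,\eta)$ and $0\leq k\leq2$. Suppose that $g,g^0\geq0$ satisfy $N_k(g)<\infty$ and
\[
g\leq g^0+\mathcal DK(g,H).
\]
Then
\begin{equation}\label{avg}
N_k(g)\leq C\Big(N_k(g^0)+\int_0^TM_{k+\gamma}[g]\,dt+R^\gamma\int_0^T\|g\|_k\,dt\Big).
\end{equation}
\end{proposition}

\begin{proof}
Take $\eta,\delta$ from Lemma \ref{lem:chains} with $\varepsilon=a^4/32$. Write $\mathcal Tg=\mathcal DK(g,H)$. This operator preserves order, and $N_k(\mathcal Tg)\lesssim N_k(g)$ by \eqref{K1} and \eqref{damp}. Iterating the hypothesis gives $g\leq\sum_{j=0}^3\mathcal T^jg^0+\mathcal T^4g$, so
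\begin{equation}\label{iterate}
N_k(g)\leq CN_k(g^0)+N_k(\mathcal T^4g).
\end{equation}
With $t_4=t$ and $\tau_j=t_j-t_{j-1}$, we have
\begin{multline*}
\mathcal T^4g(t,x,w_4)=\int_{0<t_0<\dots<t_3<t}\int_{(\R^3)^4}\prod_{j=1}^4\kappa(w_{j-1},w_j)e^{-a\la w_j\ra^\gamma\tau_j}\\
\times g\Big(t_0,\,x-\sum_{j=1}^4\tau_jw_j,\,w_0\Big)\,dw_0\cdots dw_3\,dt_0\cdots dt_3 .
\end{multline*}
Put $U=|w_0|$. By \eqref{p}, $|w_j|\leq4U$ on the support of the integrand. We split the integral as $\mathcal I_{sm}+\mathcal I_{deg}+\mathcal I_{spr}$, according to the regions
\[
\{U<R/\delta\},\quad\{U\geq R/\delta,\ \Delta(\mathbf w)<\delta U\},\quad\{U\geq R/\delta,\ \Delta(\mathbf w)\geq\delta U\}.
\]

\medskip
\noindent{\bf Estimate for $\mathcal I_{sm}$, $\mathcal I_{deg}$.}
In the norm $N_k$, we bound $g$ by $g^\infty(t_0,w_0)$ and integrate each $\tau_j$ over $(0,\infty)$. The factor multiplying $g^\infty(t_0,w_0)$ becomes
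\[
\la w_4\ra^{k+\gamma}\prod_{j=1}^4\frac{\kappa(w_{j-1},w_j)}{a\la w_j\ra^\gamma}
=\frac{\la w_0\ra^\gamma\la w_4\ra^k}{a^4}\prod_{j=1}^4p(w_{j-1},w_j),
\]
and $\la w_4\ra^k\leq16\la w_0\ra^k$. Using \eqref{p} in the first region and Lemma \ref{lem:chains} in the second, we obtain
\begin{equation}\label{deg}
N_k(\mathcal I_{sm})\lesssim R^\gamma\int_0^T\|g\|_k\,dt,\qquad N_k(\mathcal I_{deg})\leq\frac{16\varepsilon}{a^4}N_k(g)=\frac12N_k(g).
\end{equation}

\medskip
\noindent{\bf Estimate for $\mathcal I_{spr}$.}
Fix $t$, $t_0$ and the five velocities, and put $\tau=t-t_0$. Since $|w_j|\geq\delta U$, the product of the exponentials is at most $e^{-a\delta U^\gamma\tau}$. View $g$ as a periodic function on $\R^3$. The map
\[
(t_1,t_2,t_3)\mapsto x-\sum_{j=1}^4\tau_jw_j=x-tw_4+t_0w_1-\sum_{j=1}^3t_j(w_j-w_{j+1})
\]
is affine, with Jacobian at least $\delta^3U^3$ in absolute value. It sends the simplex $t_0<t_1<t_2<t_3<t$ into the ball $B(x,4U\tau)$, which is covered by $C(1+U\tau)^3$ unit cubes. Hence, uniformly in $x$,
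\[
\int g\Big(t_0,x-\sum_j\tau_jw_j,w_0\Big)dt_1\,dt_2\,dt_3\lesssim\frac{(1+U\tau)^3}{U^3}\int_{\T^3}g(t_0,y,w_0)\,dy .
\]
Next we integrate in $t$. Because $U\geq1$ and $\gamma\leq1$,
\[
\int_0^\infty e^{-a\delta U^\gamma\tau}\frac{(1+U\tau)^3}{U^3}\,d\tau\lesssim U^{-3-\gamma}+U^{-4\gamma}\lesssim U^{-4\gamma}.
\]
On the other hand, \eqref{p} gives
\[
\int\la w_4\ra^{k+\gamma}\prod_{j=1}^4\kappa(w_{j-1},w_j)\,d\mathbf w\lesssim U^{4\gamma}\la w_0\ra^{k+\gamma}.
\]
The powers of $U$ cancel, and therefore
\begin{equation}\label{spr}
N_k(\mathcal I_{spr})\lesssim\int_0^TM_{k+\gamma}[g]\,dt .
\end{equation}
We insert \eqref{deg} and \eqref{spr} in \eqref{iterate} and absorb $\frac12N_k(g)$ to obtain \eqref{avg}.
\end{proof}

\subsection{Solution of the linear equation}
From now on $\eta=\eta(a,A)$ is the constant of Proposition \ref{prop:avg}. We consider
\begin{equation}\label{lin}
\partial_tg+v\cdot\nabla_xg+\lambda g=K(g,h),\qquad g(0)=g^{\rm in},
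\end{equation}
on $[0,T]$. We assume that $\lambda$ is integrable along a.e. characteristic, and that
\begin{equation}\label{background}
0\leq h\leq H\in\mathcal H(A,R,\eta),\quad\int_0^T\|h\|_\gamma\,dt\leq1,\quad\lambda\geq\max\{\nu[h],a\la v\ra^\gamma\}.
\end{equation}
Set $g_0=0$. For $j\geq1$, let $g_j$ solve
\[
\partial_tg_j+v\cdot\nabla_xg_j+\lambda g_j=K(g_{j-1},h),\qquad g_j(0)=g^{\rm in}\one_{|v|\leq j}.
\]
If $g^{\rm in}\geq0$, this sequence is nondecreasing. We call its limit the \emph{minimal solution} of \eqref{lin}.

\begin{proposition}\label{prop:lin}
There is $T_0\in(0,1]$, depending on $a,A,R$, such that the following holds for $T\leq T_0$. Assume \eqref{background}. Let $0\leq k\leq2-\gamma$ and $0\leq g^{\rm in}\leq F_0(v)$, with $\|F_0\|_k+M_2[g^{\rm in}]<\infty$. Then the minimal solution $g$ solves \eqref{lin}. For all $t\leq T$ and real $m\geq0$, it satisfies
\begin{align}
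M_2[g(t)]&\leq M_2[g^{\rm in}]\exp\Big(2\int_0^t\|h\|_\gamma\,ds\Big),\label{lin1}\\
\int_0^ts^m\|g(s)\|_{k+(m+1)\gamma}\,ds&\leq C_m\big(\|\chi_tF_0\|_k+tM_2[g^{\rm in}]\big),\label{lin2}\\
t^m\|g(t)\|_{k+m\gamma}&\leq C_m\big(\|F_0\|_k+M_2[g^{\rm in}]\big),\label{lin3}
\end{align}
where $C_m$ depends on $m,k,a,A,R$.
\end{proposition}

\begin{proof}
It suffices to prove the estimates for each $g_j$. Indeed, monotone convergence then gives them for $g$. It also shows that $K(g,h)\in L^1_{t,x,v}$ and that $g$ solves \eqref{lin}.

By induction, using \eqref{order} and \eqref{K1}, $g_j$ has bounded velocity support and $\sup_t\|g_j\|_0<\infty$. Thus all its norms are finite. We write $g$ for $g_j$, and replace $F_0$ by $F_0\one_{|v|\leq j}$. Since $g_{j-1}\leq g_j$,
\begin{equation}\label{sub}
\partial_tg+v\cdot\nabla_xg+\lambda g\leq K(g,h).
\end{equation}
Integrate \eqref{sub} against $\la v\ra^2$. Using $\lambda\geq\nu[h]$, \eqref{cancel} and Gr\"onwall's lemma, we get \eqref{lin1}.

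\medskip
\noindent{\bf The case $m=0$.}
Let $\Omega(t)=\|\chi_tF_0\|_k+tM_2[g^{\rm in}]$ and $N(t)=\int_0^t\|g\|_{k+\gamma}\,ds$. Since $\lambda\geq a\la v\ra^\gamma$, \eqref{sub} gives
\[
g\leq e^{-a\la v\ra^\gamma t}F_0+\mathcal DK(g,H).
\]
In particular, by \eqref{K1},
\begin{equation}\label{supk}
\|g(t)\|_k\leq\|F_0\|_k+CN(t).
\end{equation}
Apply Proposition \ref{prop:avg} on $[0,t]$. Since $k+\gamma\leq2$, we can use \eqref{damp}, \eqref{lin1} and \eqref{supk} for the three terms on the right. This gives
\[
N(t)\leq C\Omega(t)+CR^\gamma t\big(\|F_0\|_k+N(t)\big).
\]
For $t\leq1$ we have $t\|F_0\|_k\leq\Omega(t)$. Choosing $T_0$ small, we obtain $N(t)\lesssim\Omega(t)$. Together with \eqref{supk}, this proves \eqref{lin2} and \eqref{lin3} for $m=0$.

\medskip
\noindent{\bf The case $m>0$.}
Let $G(t,v)$ solve
\[
\partial_tG+a\la v\ra^\gamma G=K(g^\infty,h^\infty),\qquad G(0)=F_0 .
\]
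Then $g^\infty\leq G$, and $G$ has bounded velocity support. By \eqref{damp}, \eqref{K1} and the previous case, $\int_0^t\|G\|_{k+\gamma}\,ds\lesssim\Omega(t)$.

Take an integer $n\geq m$ so large that Lemma \ref{lem:povzner} applies to the weight $\ell=k+n\gamma$ with $\varepsilon=a/(2A)$. Then
\[
\frac d{dt}\|G\|_\ell+\frac a2\|G\|_{\ell+\gamma}\leq C\|h\|_\gamma\|G\|_\ell .
\]
The inequality $ny^{n-1}\leq\frac a4y^n+C$, with $y=t\la v\ra^\gamma$, gives
\[
nt^{n-1}\la v\ra^\ell\leq\frac a4t^n\la v\ra^{\ell+\gamma}+C\la v\ra^{k+\gamma}.
\]
Therefore
\[
\frac d{dt}\big(t^n\|G\|_\ell\big)+\frac a4t^n\|G\|_{\ell+\gamma}\leq C\|h\|_\gamma\,t^n\|G\|_\ell+C\|G\|_{k+\gamma}.
\]
Gr\"onwall's lemma yields
\[
t^n\|G(t)\|_\ell+\int_0^ts^n\|G\|_{\ell+\gamma}\,ds\lesssim\Omega(t).
\]
This proves both estimates with $n$ in place of $m$. They follow for $m$ because $y^m\leq1+y^n$.
\end{proof}

\section{Well-posedness for finite energy}\label{sec:wp}

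In this section we prove Theorem \ref{thm:wp}. The solution is built by solving \eqref{lin} repeatedly, with the previous iterate as background. A single comparison argument then gives both convergence and uniqueness.

\subsection{The iteration}
Take $a,R_0,\phi_0$ from Lemma \ref{lem:lower}. Let $A=\|F\|_0+1$ and $\eta=\eta(a,A)$, and choose $R\geq1$ with $\int_{|v|>R}F\leq\eta/2$. Define
\[
\omega(t)=\|\chi_tF\|_0+tE .
\]
This function is nondecreasing and tends to $0$ as $t\to0$. Let $L\geq\la R_0\ra$ be at least the constant in \eqref{lin2} for $k=m=0$. We take $T\leq T_0$, with $T<t_*$, so small that
\begin{equation}\label{Tsmall}
4AL\,\omega(T)\leq\eta/2,\qquad AT\la R_0\ra+L\,\omega(T)\leq\log2 .
\end{equation}
Below, $T$ will be decreased finitely many times, in terms of the same parameters.

Let $\mathcal X$ be the set of functions $h$ on $[0,T]\times\T^3\times\R^3$ such that
\[
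\tfrac12\phi_0\leq h\leq F+P,\qquad\int_0^t\|h\|_\gamma\,ds\leq L\,\omega(t)\quad\text{for all }t\leq T,
\]
for some $P=P(v)\geq0$ with $\|P\|_0\leq4AL\,\omega(T)$. Note that $\phi_0\in\mathcal X$. Every $h\in\mathcal X$ satisfies \eqref{background} with $H=F+P$ and $\lambda=\nu[h]$.

We call $(g,h)$ a \emph{regular pair} if $g,h\in\mathcal X$, $g(0)=f_0$,
\begin{equation}\label{pair}
\partial_tg+v\cdot\nabla_xg+\nu[h]g=K(g,h),
\end{equation}
and, for all $t\leq T$ and $m\geq0$,
\begin{equation}\label{reg}
\begin{gathered}
M_2[g(t)]\leq e^{2L\omega(t)}M_2[f_0],\qquad t^m\|g(t)\|_{m\gamma}\leq C_m(A+E),\\
\int_0^Ts^m\|g(s)\|_{(m+1)\gamma}\,ds\leq C_m\,\omega(T).
\end{gathered}
\end{equation}
If $h\in\mathcal X$, then by \eqref{nu1} any nonnegative solution of \eqref{pair} with datum $f_0$ obeys
\begin{equation}\label{below}
g\geq\phi\,\exp\big(-At\la v\ra^\gamma-L\omega(t)\big).
\end{equation}

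\begin{lemma}\label{lem:iter}
If $h\in\mathcal X$ and $g$ is the minimal solution of \eqref{pair} with datum $f_0$, then $(g,h)$ is a regular pair.
\end{lemma}

\begin{proof}
Proposition \ref{prop:lin} with $k=0$ gives \eqref{reg} and $\int_0^t\|g\|_\gamma\,ds\leq L\omega(t)$. The bound $g\geq\frac12\phi_0$ follows from \eqref{below} and \eqref{Tsmall}. Finally,
\[
g\leq F+\int_0^TK(g^\infty,h^\infty)\,dt,
\]
and by \eqref{K1} the last term has integral at most $4AL\,\omega(T)$.
\end{proof}

\subsection{The comparison estimate}
We use the cancellation at weight two, as in \cite{DiB,MW}, and estimate only the positive part of a difference, as in \cite{Lu}. Consequently only one of the two solutions has to be regular. For earlier weak-strong uniqueness results, see \cite{Lio}.

\begin{proposition}\label{prop:comp}
If $T$ is small enough, the following holds for every $T'\leq T$. Let $\alpha$ run over a directed set, and let $(g_\alpha,h_\alpha)$ be regular pairs. Let $(\tilde g_\alpha,\tilde h_\alpha)$ be nonnegative pairs solving \eqref{pair} on $[0,T']$, with $\sup_tM_2[\tilde h_\alpha]<\infty$ and $M_0[\tilde g_\alpha(0)-f_0]\to0$. Define
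\begin{align*}
X_j(t)&=\limsup_\alpha\,\sup_{s\leq t}M_j[(g_\alpha-\tilde g_\alpha)_+(s)],\\
Z_j(t)&=\limsup_\alpha\,\sup_{s\leq t}M_j[(h_\alpha-\tilde h_\alpha)(s)].
\end{align*}
If $Z_j\leq2X_j$ on $[0,T']$ for $j=0,2$, then $X_2(T')=Z_2(T')=0$.
\end{proposition}

\begin{proof}
Omit $\alpha$, and put $d=(g-\tilde g)_+$ and $e=|h-\tilde h|$. Since $d\leq g$, the quantities $X_j$ are finite. We have
\[
K(g,h)-K(\tilde g,\tilde h)\leq K(g,e)+K(g-\tilde g,\min\{h,\tilde h\})\leq K(g,e)+K(d,h).
\]
Where $g>\tilde g$, we also have $\tilde g\,\nu[\tilde h]-g\,\nu[h]\leq g\,\nu[e]-d\,\nu[h]$. Thus, along a.e. characteristic,
\begin{equation}\label{d}
\partial_td+v\cdot\nabla_xd+\nu[h]d\leq K(d,h)+K(g,e)+g\,\nu[e].
\end{equation}

\medskip
\noindent{\bf Estimate for $X_0$.}
Integrate \eqref{d}. By \eqref{K2}, \eqref{nu2} and $g,h\in\mathcal X$,
\[
\sup_{s\leq t}M_0[d]\leq M_0[d(0)]+C\omega(T)\sup_{s\leq t}M_0[e]+Ct\sup_{s\leq t}\big(M_\gamma[d]+M_\gamma[e]\big).
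\]
We use $M_\gamma\leq M_0^{1-\gamma/2}M_2^{\gamma/2}$ and $Z_j\leq2X_j$ to get
\[
X_0(t)\leq C\omega(T)X_0(t)+Ct\,X_0(t)^{1-\gamma/2}X_2(t)^{\gamma/2}.
\]
For small $T$ the first term is absorbed. Hence
\begin{equation}\label{X0}
X_0(t)+Z_0(t)\lesssim t^{2/\gamma}X_2(T'),\qquad Z_\gamma(t)\lesssim t^{2/\gamma-1}X_2(T').
\end{equation}

\medskip
\noindent{\bf Estimate for $X_2$ near $t=0$.}
Let $r>0$ and $s\leq t$. We bound $d$ by $g$ for $|v|>r$. By \eqref{reg} and \eqref{below},
\[
M_2[d(s)]\leq\la r\ra^2M_0[d(s)]+e^{2L\omega(t)}M_2[f_0]-e^{-At\la r\ra^\gamma-L\omega(t)}M_2[f_0\one_{|v|\leq r}].
\]
Take the supremum in $s$ and the upper limit in $\alpha$. Then let $t\to0$, using \eqref{X0}, and finally let $r\to\infty$. This gives
\begin{equation}\label{X2zero}
\lim_{t\to0}X_2(t)=0 .
\end{equation}

\medskip
\noindent{\bf Estimate for $X_2$.}
Let $t_i=2^{-i}T'$ and fix $J\geq1$. Integrate \eqref{d} against $\la v\ra^2$, starting from time $t_J$. All terms are integrable by \eqref{reg}. Using \eqref{cancel}, \eqref{K2} and \eqref{nu2}, we obtain for $t_J\leq t\leq T'$
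\begin{multline*}
M_2[d(t)]\leq M_2[d(t_J)]\\
+C\int_{t_J}^t\Big(\|h\|_\gamma M_2[d]+\|g\|_{2+\gamma}M_0[e]+\|g\|_2M_\gamma[e]\Big)\,ds .
\end{multline*}
By \eqref{reg} with $m=2/\gamma$ and $m=2/\gamma-1$,
\[
\int_0^T\big(s^{2/\gamma}\|g\|_{2+\gamma}+s^{2/\gamma-1}\|g\|_2\big)\,ds\lesssim\omega(T).
\]
We split $[t_J,T']$ into the finitely many intervals $[t_{i+1},t_i]$ and take the upper limit in $\alpha$. The result is
\begin{multline*}
X_2(T')\leq X_2(t_J)\\
+C\omega(T)\Big(X_2(T')+\max_{i<J}\big(t_i^{-2/\gamma}Z_0(t_i)+t_i^{1-2/\gamma}Z_\gamma(t_i)\big)\Big).
\end{multline*}
By \eqref{X0}, the last term is at most $C\omega(T)X_2(T')$, with $C$ independent of $J$. For small $T$ we get $X_2(T')\leq2X_2(t_J)$. We conclude by letting $J\to\infty$ and using \eqref{X2zero}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wp}}
\subsubsection*{Existence and {\rm(ii)}}
Let $h_0=\phi_0$, and let $h_{n+1}$ be the minimal solution of \eqref{pair} with background $h_n$ and datum $f_0$. By Lemma \ref{lem:iter}, each $(h_{n+1},h_n)$ is a regular pair.

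Apply Proposition \ref{prop:comp} to the pairs $(h_{n+1},h_n)$ and $(h_{n'+1},h_{n'})$, as $n,n'\to\infty$. The condition $Z_j\leq2X_j$ holds by symmetry in $n,n'$. Hence $h_n$ converges in the norm $M_2$, uniformly in $t$, to a limit $f$. Fatou's lemma, applied along a.e. convergent subsequences, shows that $f\in\mathcal X$ and that $f$ satisfies \eqref{reg}.

By \eqref{K2}, \eqref{nu1} and \eqref{nu2},
\[
K(h_{n+1},h_n)\to K(f,f),\qquad h_{n+1}\nu[h_n]\to f\,\nu[f]\qquad\text{in }L^1_{t,x,v}.
\]
Thus $f$ is a strong solution, $f\in C([0,T];L^1_{x,v})$, and $(f,f)$ is a regular pair. Property (ii) is \eqref{reg} with $m=k/\gamma$.

\subsubsection*{Proof of {\rm(i)}}
By (ii), both collision terms are integrable against $\la v\ra^2$ on $[t,T]$ for every $t>0$. Mass, momentum and energy are therefore constant on $(0,T]$. Fatou's lemma and the first bound in \eqref{reg} give $M_2[f(t)]\to M_2[f_0]$ as $t\to0$. So $M_2[f(t)]$ is constant on $[0,T]$. Together with continuity in $L^1$, this gives continuity for the norm $M_2$, by Scheff\'e's lemma. In particular, all the conservation laws extend to $t=0$.

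\subsubsection*{Proof of {\rm(iii)}}
For $j=0,2$, admissibility and (i) give
\begin{align*}
M_j[f-f^n]&=2M_j[(f-f^n)_+]+M_j[f^n]-M_j[f]\\
&\leq2M_j[(f-f^n)_+]+M_j[f^n(0)-f_0].
\end{align*}
Hence Proposition \ref{prop:comp} applies to the pairs $(f,f)$ and $(f^n,f^n)$.

\subsubsection*{Proof of {\rm(iv)}}
Let $d=|f-\tilde f|$, $Y_0=\|d(0)\|_0$, $Y=\sup_t\|d\|_0$ and $N=N_0(d)$. These are finite by (ii). Let $\tilde H\in\mathcal H(A,R,\eta)$ be a majorant of $\tilde f$. Subtracting the two equations gives
\[
d\leq e^{-a\la v\ra^\gamma t}d^\infty(0)+\mathcal DS+\mathcal DK(d,\tilde H),\qquad S=K(f,d)+f\,\nu[d].
\]
By \eqref{K1} and \eqref{nu1}, $Y\leq Y_0+C\omega(T)Y+CN$. So $Y\lesssim Y_0+N$ for small $T$.

Since $f\in\mathcal X$, we have $\|\chi_Tf(t)\|_0\leq\|\chi_TF\|_0+\|P\|_0\lesssim\omega(T)$. Therefore
\[
\int_0^T\|\chi_TS\|_0\,dt\lesssim\int_0^T\big(\|f\|_\gamma\|d\|_0+\|\chi_Tf\|_0\|d\|_\gamma\big)\,dt\lesssim\omega(T)(Y+N).
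\]
Proposition \ref{prop:avg} and \eqref{damp} now give
\[
N\lesssim Y_0+(\omega(T)+T)(Y+N)+\sup_tM_2[d].
\]
For small $T$, the two inequalities imply (iv).

\subsubsection*{Proof of {\rm(v)}}
Let $S<t_*$. Suppose that $f$ is a strong conservative solution on each compact subinterval of $[0,S)$, and that $I=\int_0^S\|f\|_\gamma\,dt<\infty$. We have
\[
f(t)\leq F+\int_0^tK(f^\infty,f^\infty)\,ds .
\]
By \eqref{K1} and Gr\"onwall's lemma, the right side increases, as $t\to S$, to a function $\tilde F$ with $\|\tilde F\|_0\leq e^{4I}\|F\|_0$. By \eqref{nu1}, $f\geq c\,\phi_0$ on $[0,S)$ for some $c>0$.

Thus every $f(t)$ with $t<S$ satisfies \eqref{D1}--\eqref{D2} with the parameters $\tilde F$, $c\rho_*/2$, $t_*-S$. Local existence and uniqueness can be restarted from any such $t$, with a time step independent of $t$. An admissible solution which agrees with $f$ at time $t$ is admissible from that time on, since $f$ is conservative. Both assertions of (v) follow. \qed

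\subsection{Proof of Corollary \ref{cor}}
We use the following case of \cite[Theorem 1.1 and Section 5]{GMM}, for hard spheres. Let $\psi_1=\psi_1(v)\geq0$ have the invariants of $\mu$, with $\|\psi_1\|_3<\infty$. Then every nonnegative datum with these invariants, close enough to $\psi_1$ in $\|\cdot\|_3$, generates a global conservative solution. This solution is bounded in $\|\cdot\|_3$ and converges exponentially to $\mu$ in that norm.

Suppose that the corollary fails along data $f_0^n$ with $\|f_0^n-\psi\|_0+M_2[f_0^n-\psi]\leq2^{-n}$. For large $n$, these data and $\psi$ satisfy the hypotheses of Theorem \ref{thm:wp} with
\[
F=\psi+\sum_n(f_0^n-\psi)^\infty,\quad\rho_*=\tfrac12\|\psi\|_0,\quad t_*=\infty,\quad E=M_2[\psi]+1 .
\]
Let $f^n$ and $f$ be the corresponding solutions on $[0,T]$. By uniqueness, $f$ does not depend on $x$.

Parts (iii) and (iv) give $\|f^n(T)-f(T)\|_0\to0$, and (ii) bounds $\|f^n(T)-f(T)\|_6$ uniformly in $n$. By the Cauchy--Schwarz inequality, $\|f^n(T)-f(T)\|_3\to0$. The quoted theorem, with $\psi_1=f(T)$, therefore applies to $f^n(T)$ for large $n$. By (v), the resulting solution is the continuation of $f^n$, and $T^*=\infty$. This is a contradiction. \qed

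\section{Necessity of finite energy}\label{sec:nec}

We now prove Theorem \ref{thm:nec}. We place under the given solution a solution of \eqref{lin} with large but finite energy. It keeps most of this energy, while its fourth moment at a fixed time is only linear in it. This forces its mass to be large.

Throughout the section, $f$ is as in Theorem \ref{thm:nec} and $a$ is given by Lemma \ref{lem:lower}. Constants may depend on $f$, and we are free to decrease $T$.

\subsection{Choice of the background}

\begin{lemma}\label{lem:bg}
For small $T$ there are functions $h,e\geq0$ with $h\leq f\leq h+e$, such that $h$ and $\lambda=\nu[h+e]$ satisfy \eqref{background} for some $A,R$. In case {\rm(a)}, $e=0$. In case {\rm(b)},
\begin{equation}\label{e}
M_0[e(t)]\lesssim t,\qquad M_\gamma[e(t)]\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Any nonnegative $H\in L^1$ lies in $\mathcal H(A,R,\eta(a,A))$ for $A=\|H\|_0+1$ and $R$ large.

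In case (a), take $h=f$ and $H=\esssup_{t,x}f$. For small $T$ we have $\int_0^T\|f\|_\gamma\,dt\leq1$, and $f\geq\frac12\phi_0$ by \eqref{nu1}. Hence $\nu[f]\geq a\la v\ra^\gamma$.

In case (b), $M_\gamma[f_0]<\infty$ and $2-\gamma\geq\gamma$, so \eqref{D3} gives $\|F\|_\gamma<\infty$. Take
\[
h=\min\{f,\phi\},\qquad e=|f-\phi|,\qquad H=F .
\]
Then $h+e=\max\{f,\phi\}\geq\phi_0$, so \eqref{background} holds for small $T$. The bound on $M_\gamma[e]$ is immediate.

Dropping the gain term in \eqref{BE} gives
\[
(\phi-f)_+(t,x+tv,v)\leq F(v)\int_0^t\nu[f](s,x+sv,v)\,ds .
\]
Since $|u|\leq\la v\ra\la v_1\ra$, we deduce $M_0[(\phi-f)_+(t)]\leq t\,\|F\|_\gamma\sup_sM_\gamma[f]$. Finally, $M_0[f]\leq M_0[\phi]$ implies $M_0[e]\leq2M_0[(\phi-f)_+]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}
Suppose that $M_2[f_0]=\infty$, so that
\[
E_n:=M_2[f_0\one_{|v|\leq n}]\to\infty .
\]
Take $h,e,\lambda$ from Lemma \ref{lem:bg}, with $T\leq T_0$. Let $g$ be the minimal solution of \eqref{lin} with datum $f_0\one_{|v|\leq n}$. Proposition \ref{prop:lin} applies with $F_0=F\one_{|v|\leq n}$, and its constants do not depend on $n$. Since $h\leq f$ and $\lambda\geq\nu[f]$, induction on the iterates $g_j$ gives $g\leq f$.

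\medskip
\noindent{\bf Lower bound on the energy.}
Integrate \eqref{lin} against $\la v\ra^2$ over $[t_0,T]$, with $t_0>0$. This is justified by \eqref{lin3}. We use \eqref{cancel} and \eqref{nu2}, then let $t_0\to0$ with Fatou's lemma. This gives
\begin{equation}\label{loss}
\begin{split}
M_2[g(T)]\geq E_n&-2\int_0^T\|h\|_\gamma M_2[g]\,dt\\
&-\int_0^T\big(\|g\|_{2+\gamma}M_0[e]+\|g\|_2M_\gamma[e]\big)\,dt .
\end{split}
\end{equation}
By \eqref{lin1}, the first integral is at most $CE_n\int_0^T\|h\|_\gamma\,dt$. The second vanishes in case (a). In case (b), we use \eqref{e}, and \eqref{lin2} with $k=2-\gamma$ and $m=0,1$, to bound it by
\[
C\int_0^T\big(t\|g\|_{2+\gamma}+\|g\|_2\big)\,dt\lesssim\|F\one_{|v|\leq n}\|_{2-\gamma}+TE_n .
\]
By \eqref{D3}, for every $r>0$,
\[
\|F\one_{|v|\leq n}\|_{2-\gamma}\lesssim\|F_1\|_{2-\gamma}+\la r\ra^2M_0[f_0]+\la r\ra^{-\gamma}E_n .
\]
So this norm is $o(E_n)$. In both cases we can therefore fix $T>0$ such that \eqref{loss} gives
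\[
M_2[g(T)]\geq\tfrac12E_n\qquad\text{for all large }n .
\]

\medskip
\noindent{\bf Conclusion.}
Estimate \eqref{lin3} with $k=0$ and $m=4/\gamma$ gives
\[
M_4[g(T)]\leq CT^{-4/\gamma}\big(\|F\|_0+E_n\big).
\]
By the Cauchy--Schwarz inequality and $g\leq f$,
\[
\tfrac14E_n^2\leq M_0[g(T)]\,M_4[g(T)]\leq CT^{-4/\gamma}M_0[f(T)]\big(\|F\|_0+E_n\big).
\]
In both cases $M_0[f(T)]$ is finite, so this is impossible as $n\to\infty$. Hence $M_2[f_0]<\infty$. \qed

\end{document}
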